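# A trace proof of the Drinfeld criterion for $U_{q,p}(\widehat{\mathfrak{gl}}_N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno and Motegi characterized the finite-dimensional level-0 irreducible modules of $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ by theta functions. We prove their theorem directly from the current relations, without assuming the corresponding theorem for quantum affine algebras. Necessity follows because a commutator has trace zero. Sufficiency follows from one explicit module and the fact that rank cannot increase under specialization. The same module gives their Gelfand–Tsetlin basis theorem.

## 1. The theorem and its known proofs

### 1.1 Setting

Fix $N\ge2$, a number $q\in\mathbb C^\times$ that is not a root of unity, and a value of $\log q$. As in the definition of the algebra [KM, K2], $p$ is a formal variable. Let $\mathcal O=\mathbb C[[p]]$, let $(a_{ij})$ be the Cartan matrix of $\mathfrak{sl}_N$, and let $\delta(z)=\sum_{m\in\mathbb Z}z^m$. Put

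$$\Theta(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty=(p;p)_\infty\exp\Big(-\sum_{m>0}\frac{z^m+p^mz^{-m}}{m(1-p^m)}\Big),\tag{1}$$

$$\gamma_p(y)=q^{-1}\frac{\Theta(q^2y)}{\Theta(y)},\qquad \gamma(y)=q^{-1}\frac{1-q^2y}{1-y},\qquad g_{ij}(y)=\frac{q^{a_{ij}}-y}{1-q^{a_{ij}}y}.$$

Let $\mathbb F$ be the field of meromorphic functions of the dynamical variables. The algebra $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ is topologically generated over $\mathbb F[[p]]$ by the coefficients of currents $e_j(z),f_j(z)$ for $1\le j<N$ and $k_l(z)=k_l^+(z)$ for $1\le l\le N$. These commute with $\mathbb F$ up to shifts of the dynamical variables, and they commute with $\mathcal O$. The weight operators $h_i$ commute with the $k_l$ and satisfy $[h_i,e_j]=a_{ij}e_j$ and $[h_i,f_j]=-a_{ij}f_j$.

We use only the following part of the level-0 presentation [KM, §§2.3–2.4 and Appendix A].

**(U1)** The $k_l(z)$ commute. Conjugation by $k_l(q^{-j}z)$ multiplies $f_j(w)$ by $\gamma_p(q^{-2}z/w)^{-1}$ if $l=j$, by $\gamma_p(z/w)$ if $l=j+1$, and by $1$ otherwise. It multiplies $e_j(w)$ by the inverse factor.

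**(U2)** With $K_j$ equal to $q^{-h_j}$ times a dynamical shift,
$$\psi_j(z):=\frac{k_j(q^{-j}z)}{k_{j+1}(q^{-j}z)}=K_j\exp\sum_{m>0}\frac{H_{j,m}z^m+p^mH_{j,-m}z^{-m}}{1-p^m}.$$

**(U3)** $\displaystyle [e_i(z),f_j(w)]=\frac{\delta_{ij}\,\delta(z/w)}{q-q^{-1}}\big(q^{2h_j}\psi_j(pw)-\psi_j(w)\big).$

As in [KM], we are given the irreducible highest weight module $L=L(\lambda(z))$ and its highest vector $\zeta$. Thus $e_j(z)\zeta=0$ and $k_l(z)\zeta=\lambda_l(z)\zeta$, where $\lambda_l(z)\in\mathbb C[[z,p/z]]$ has constant term $q^{-\lambda_l}$. With $\mu_j=\lambda_j-\lambda_{j+1}$, we have $h_j\zeta=\mu_j\zeta$ and $K_j\zeta=q^{-\mu_j}\zeta$.

The module is graded by $\beta\in\mathbb Z_{\ge0}^{N-1}$, where $\beta_j$ counts factors $f_j$. Its components $L_\beta$ are $p$-adically complete, and $L_0$ is free over $\mathbb F[[p]]$ on $\zeta$. Irreducibility means that $\zeta$ generates $L$ topologically and that every nonzero closed graded submodule meets $L_0$. We write $\dim L$ for the dimension of $L[1/p]$ over $\mathbb F((p))$.

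A *theta function of order $r$* is a product $\prod_{k=1}^r\Theta(z/b_k)$, where the $b_k$ are the roots of a monic polynomial over $\mathcal O$ with invertible constant term.

**Theorem A** (Konno–Motegi [KM, §3]). *The module $L$ is finite-dimensional if and only if for every $j$ there is a theta function $P_j$ of order $r_j$ such that*
$$q^{2r_j}=q^{2\mu_j},\qquad \frac{\lambda_j(q^{-j}z)}{\lambda_{j+1}(q^{-j}z)}=q^{-\mu_j}\frac{P_j(q^2z)}{P_j(z)}.\tag{2}$$

This statement makes two conventions explicit. The highest weight determines only $q^{\mu_j}$, so "$P_j$ has order $\mu_j$" is written multiplicatively, in a form that also allows the usual sign twists. The zeros $b_k$ may be any nonzero complex numbers, but zeros such as $1+p$ must also be allowed, because highest weights have coefficients in $\mathcal O$.

In [KM] the algebra is identified with the $L$-operator algebra $E_{q,p}(\widehat{\mathfrak{gl}}_N)$ through [K2]. We work with currents throughout.

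### 1.2 Earlier proofs

Konno [K1] deduced the case $N=2$ from the classification for quantum affine algebras, stated by Drinfeld and proved by Chari and Pressley [CP]. For general $N$, Konno and Motegi quote that classification for necessity. For sufficiency they use the isomorphism $U_{q,p}\cong E_{q,p}$, its Hopf algebroid coproduct, Beck's isomorphism, Jimbo's evaluation map, and the representation theory of $U_q(\mathfrak{gl}_N)$. Gautam and Toledano Laredo [GT] prove an analogue in all types, for a differently defined category with numerical $p$. They too reduce to [CP].

The standard proofs of the quoted necessity statement use either identities for powers of root vectors [CP] or Tarasov's analysis of tensor products of evaluation modules (see [M]). The most recent direct treatment I know, by Gradov and Ilin [GI] for $Y(\mathfrak{sl}_2)$, takes the first route. It needs several pages of commutator calculations, and uses the coproduct for sufficiency.

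### 1.3 What is new

The contribution is the proof, which uses none of the results in §1.2.

- **Necessity (§3)** comes from a single trace identity. Its consequence, Lemma 3, can be read off from the theory of $q$-characters [FR], but that theory rests on the classification. We prove the lemma directly and derive the criterion from it. I know of no earlier proof along these lines.
- **Sufficiency (§4)** replaces the coproduct and the evaluation map by specialization of a Shapovalov matrix. The $ee$, $ff$ and Serre relations are never used or checked.

The substitution in Lemma 1 is due to Jimbo, Konno, Odake and Shiraishi [JKOS]. Localizing currents at a point appears in Young [Y]. Formulas like those of §4 are known from [NT, GKLO] and, for quantum loop algebras, from Kodera and Wada [KW]. Everything we need from these ideas is proved below.

## 2. Reduction to three rational relations

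Define
$$\Phi_j^+(z)=K_j\exp\sum_{m>0}H_{j,m}z^m,\qquad \Phi_j^-(z)=q^{2h_j}K_j\exp\sum_{m>0}H_{j,-m}z^{-m},$$
$$G_j^\pm(z)=\exp\sum_{m>0}\frac{p^mH_{j,\pm m}z^{\pm m}}{1-p^m},$$
$$E_j(z)=(q^{-1}-q)\,G_j^+(z)^{-1}e_j(z),\qquad F_j(z)=f_j(z)\,G_j^-(z)^{-1}.$$
The products are defined because $G_j^\pm$ is a Laurent polynomial modulo each power of $p$.

**Lemma 1.** *These series satisfy the following relations.*

**(C1)** *The $\Phi_j^\pm(z)$ are invertible power series in $z^{\pm1}$ with mutually commuting coefficients.*

**(C2)** *Conjugation by $\Phi_i^\pm(z)$ multiplies $F_j(w)$ by $g_{ij}(z/w)$ and $E_j(w)$ by $g_{ij}(z/w)^{-1}$, expanded in $z^{\pm1}$.*

**(C3)** $[E_i(z),F_j(w)]=\delta_{ij}\,\delta(z/w)\big(\Phi_j^+(w)-\Phi_j^-(w)\big)$.

*Proof.* (C1) is clear. By (U1), conjugation by $\psi_i(z)$ multiplies $f_j(w)$ by $q^{a_{ij}}\Theta(q^{-a_{ij}}z/w)/\Theta(q^{a_{ij}}z/w)$, and $e_j(w)$ by the inverse. Put $\eta_m=(q^{ma_{ij}}-q^{-ma_{ij}})/|m|$. Taking logarithms with (1) gives
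$$[H_{i,m},f_j(w)]=\eta_mw^{-m}f_j(w),\qquad [H_{i,m},e_j(w)]=-\eta_mw^{-m}e_j(w).$$
Exponentiating gives (C2). With $\sigma=\exp\sum_{m>0}\frac{p^m}{1-p^m}\eta_m(z/w)^m$, it also gives
$$f_j(w)G_i^+(z)^{-1}=\sigma\,G_i^+(z)^{-1}f_j(w),\qquad G_j^-(w)^{-1}e_i(z)=\sigma^{-1}e_i(z)G_j^-(w)^{-1}.$$
The factors $\sigma^{\pm1}$ cancel in $F_j(w)E_i(z)$, so
$$[E_i(z),F_j(w)]=(q^{-1}-q)\,G_i^+(z)^{-1}[e_i(z),f_j(w)]\,G_j^-(w)^{-1}.$$
Now (C3) follows from (U3), since $\psi_j(w)=(G_j^+\Phi_j^+G_j^-)(w)$ and $q^{2h_j}\psi_j(pw)=(G_j^+\Phi_j^-G_j^-)(w)$. ∎

A *current module* over a field containing $\mathbb C$ is a $\mathbb Z_{\ge0}^{N-1}$-graded vector space $V$ with operators satisfying (C1)–(C3). We require that $F_j$ raises $\beta_j$ by one, $E_j$ lowers it by one, $\Phi_j^\pm$ preserves degree, and $V_0$ has a one-element basis $\zeta$. The eigenvalues $\phi_j^\pm(z)$ of $\Phi_j^\pm(z)$ on $\zeta$ form the *top weight*.

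Below, $X$ denotes a word in the coefficients of the $E_j$, and $Y$ a word in those of the $F_j$. If both have $\beta_j$ letters of each index $j$, then $XY\zeta=S_\beta(X,Y)\zeta$ for a scalar $S_\beta(X,Y)$. We compute it by moving the $E$'s and $\Phi$'s to the right with (C3) and (C2). Hence **the entries of the Shapovalov matrix $S_\beta$ are universal polynomials over $\mathbb C$ in the coefficients of the top weight.**

The map $v\mapsto(Xv)_X$ on $V_\beta$ sends $Y\zeta$ to the corresponding column of $S_\beta$. Therefore
$$\operatorname{rank}S_\beta\le\dim V_\beta.\tag{3}$$
Call $V$ *simple* if the vectors $Y\zeta$ span it and these maps are all injective. In that case the linear relations among the $Y\zeta$ are exactly those among the columns. So (3) is an equality, and $V$ is determined by its top weight.

**Lemma 2.** *The $\mathbb C((p))$-span $V$ of the vectors $Y\zeta$ in $L[1/p]$ is a simple current module. It is finite-dimensional exactly when $L$ is, and then a basis of $V$ is a basis of $L[1/p]$.*

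*Proof.* The coefficients of $E_j$, $F_j$ and the Cartan currents generate the algebra topologically. By (U1) and Lemma 1, the closed $\mathbb F[[p]]$-span of the $Y\zeta$ is a submodule, so it is $L$. By the same relations, the kernels of the maps $v\mapsto(Xv)_X$ on the $L_\beta$ form a closed submodule. It meets $L_0$ trivially, so it is zero. Thus $V$ is simple.

Each of these injections is continuous, and is $\mathbb F[[p]]$-linear up to one fixed dynamical shift. Rank is detected by minors, so it is unchanged by extending scalars or taking closures. Hence $L_\beta[1/p]$ and $V_\beta$ both have dimension $\operatorname{rank}S_\beta\in\mathbb Z_{\ge0}\cup\{\infty\}$, and independent vectors of $V_\beta$ stay independent over $\mathbb F((p))$. ∎

It remains to translate (2). Let $\Bbbk$ be an algebraic closure of $\mathbb C((p))$. For $b_1,\dots,b_r\in\Bbbk^\times$, consider the conditions
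$$q^{2r}=q^{2\mu_j},\qquad H_{j,m}\zeta=\frac{1-q^{2m}}{|m|}\sum_kb_k^{-m}\,\zeta\quad(m\ne0).\tag{4}$$
Taking logarithms shows that (4) holds exactly when $\phi_j^\pm$ are the expansions at $0$ and $\infty$ of one constant multiple of $\prod_k\gamma(z/b_k)$.

The eigenvalues of the $H_{j,m}$ on $\zeta$ lie in $\mathcal O$. So (4) and Newton's identities put both $\prod(z-b_k)$ and $\prod(z-b_k^{-1})$ in $\mathcal O[z]$, and $P_j=\prod_k\Theta(z/b_k)$ is a theta function. By (1) and (U2), condition (4) is precisely (2) for this $P_j$.

Extending scalars to $\Bbbk$, we have reduced Theorem A to the following statement.

**Theorem A′.** *Let $\Bbbk\supset\mathbb C$ be any algebraically closed field. A simple current module over $\Bbbk$ is finite-dimensional if and only if, for every $j$, the series $\phi_j^\pm$ are the expansions at $0$ and $\infty$ of a function*
$$C_j\prod_{k=1}^{r_j}\gamma(z/b_{j,k}),\qquad C_j,\ b_{j,k}\in\Bbbk^\times.$$

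This no longer involves $p$. If one gives $p$ a numerical value and the substitution above is defined, as the proof in [KM] also requires, then one takes $\Bbbk=\mathbb C$ and the zeros are complex numbers.

## 3. Necessity

Let $V$ be finite-dimensional. Fix $j$ and drop it from the notation. Replace $V$ by the span of the $Y\zeta$ with $Y$ a word in $F$ alone. This span is stable under $E$, $F$ and $\Phi^\pm$. For $a\in\Bbbk^\times$ put
$$g_a(z)=g_{jj}(z/a)=\frac{q^2a-z}{a-q^2z}.$$

For a Laurent polynomial $u$, let $E[u]$ and $F[u]$ be the constant terms of $u(w)E(w)$ and $u(w)F(w)$. The space $I=\{u:E[u]=F[u]=0\}$ is nonzero because $\dim V<\infty$. The coefficients of $z^{\pm1}$ in (C2) show that $w^{\mp1}I\subset I$. So $I$ is an ideal, say $I=(R)$.

By (C3), $[E[u],F[v]]$ is the constant term of $uv(\Phi^+-\Phi^-)$. Taking $u=R$ and all $v$ gives $R\Phi^+=R\Phi^-$, and this series must be a Laurent polynomial. Thus $\Phi^\pm$ are the two expansions of one rational function $\Phi$, with $R\Phi$ regular on $\Bbbk^\times$. The residue theorem gives
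$$[E[u],F[v]]=-\sum_{b\in\Bbbk^\times}\operatorname{Res}_{z=b}\,u(z)v(z)\Phi(z)\frac{dz}{z}.\tag{5}$$

Decompose $V=\bigoplus_\phi V[\phi]$ into joint generalized eigenspaces of $\Phi$. The rational functions $\phi$ that occur are the *$\ell$-weights* of $V$.

**Lemma 3.** *If an $\ell$-weight $\phi$ has a pole of order $d$ at $a$, then $(1+t)^d$ divides*
$$T(t)=\sum_{k\in\mathbb Z}\dim V[\phi g_a^k]\;t^k.$$

*Proof.* Write $R=(w-a)^MR'$ with $R'(a)\neq0$. Choose $\chi_a$ congruent to $1$ modulo $(w-a)^M$ and to $0$ modulo $R'$. Multiplication by $w-a$ is nilpotent on the multiples of $\chi_a$ modulo $I$. By (C2), conjugation by $\Phi(z)$ therefore has no eigenvalue other than $g_a(z)$ on the space of operators $F[\chi_au]$. Hence these operators map each $V[\phi']$ into $V[\phi'g_a]$. Likewise $E[\chi_au]$ maps $V[\phi']$ into $V[\phi'g_a^{-1}]$.

So both $E[\chi_au]$ and $F[\chi_a]$ preserve $\bigoplus_kV[\phi g_a^k]$, and their commutator has trace zero there. By (5) this says
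$$\operatorname{Res}_{z=a}\,u(z)\,\phi(z)\,T(g_a(z))\frac{dz}{z}=0\qquad\text{for every }u.$$
Thus $\phi\cdot T(g_a)$ is regular at $a$. Since $1+g_a=(1+q^2)(a-z)/(a-q^2z)$ has a simple zero at $a$, the Laurent polynomial $T$ vanishes to order at least $d$ at $-1$. ∎

Let $\phi_0$ be the $\ell$-weight of $\zeta$. Each $F[u]$ is the sum of the $F[\chi_au]$ over the roots $a$ of $R$. So every $\ell$-weight has the form $\phi_0\prod_bg_b^{m_b}$ with all $m_b\ge0$.

The $g_b$ are multiplicatively independent. Indeed, a finite product $\prod g_b^{m_b}$ has pole order $m_{q^2c}-m_{q^{-2}c}$ at $c$, and $q$ is not a root of unity. Here and below, zeros count as poles of negative order.

If $g_a$ does not occur in the $\ell$-weight $\phi$, it follows that $T$ is a nonzero polynomial. Taking $m=\deg T$ in Lemma 3 gives:

> $(*)$ If $g_a$ does not occur in the $\ell$-weight $\phi$, then $\phi g_a^m$ is an $\ell$-weight for some $m\ge0$ that is at least the pole order of $\phi$ at $a$.

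Let $\omega(c)$ be the pole order of $\phi_0$ at $c$. Starting from $\phi_0$, apply $(*)$ successively at $a,\ q^{-2}a,\ q^{-4}a,\dots$, obtaining exponents $m_0,m_1,m_2,\dots$. The function $g_b$ has its pole at $q^{-2}b$ and its zero at $q^2b$. Hence $m_k\ge\omega(q^{-2k}a)+m_{k-1}$, where $m_{-1}=0$. There are finitely many $\ell$-weights, so $m_k=0$ for large $k$. Summing the inequalities gives
$$\tau(a):=-\sum_{k\ge0}\omega(q^{-2k}a)\ \ge\ 0\qquad\text{for every }a\in\Bbbk^\times.$$

In particular, the sum of $\omega$ over each $q^{2\mathbb Z}$-orbit is at most $0$. Its sum over $\Bbbk^\times$ is $0$, because $\phi_0$ is finite and nonzero at $0$ and $\infty$. So every orbit sum is $0$, and $\tau$ has finite support. Therefore
$$D(z)=\prod_a(1-z/a)^{\tau(q^{-2}a)}$$
is a polynomial. The pole order of $D(q^2z)/D(z)$ at $a$ is $\tau(q^{-2}a)-\tau(a)=\omega(a)$. Thus $\phi_0$ is a constant multiple of $D(q^2z)/D(z)$, which is the form required in Theorem A′. ∎

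## 4. Sufficiency

### 4.1 Patterns

For $1\le s\le n$, take $a_s\in\mathbb C^\times$ and $\lambda^s\in\mathbb C^N$ with $\lambda^s_t-\lambda^s_{t+1}\in\mathbb Z_{\ge0}$. Assume that
$$\text{the numbers }a_sq^{-2\lambda_1^s}\text{ are distinct modulo }q^{2\mathbb Z}.\tag{6}$$

A *pattern* is an array $\nu=(\nu^s_{j,t})$, with $0\le j<t\le N$ and $1\le s\le n$, such that
$$\nu^s_{0,t}=\lambda^s_t,\qquad \nu^s_{j-1,t-1}\ge\nu^s_{j,t}\ge\nu^s_{j-1,t}\quad(j\ge1).$$
Here $\ge$ means that the difference lies in $\mathbb Z_{\ge0}$. There are finitely many patterns, and they are closed under entrywise minimum and maximum. The smallest one, $\nu^0$, has entries $\lambda_t^s$.

The entry $\nu^s_{j,t}$ lies in *row* $j$ and has *position* $x^s_{j,t}=a_sq^{-\ell}$, where $\ell=2\nu^s_{j,t}-2t+j+2$. With $Q_N^\nu=1$, put
$$Q_j^\nu(z)=\prod_{s,t}q^{-\nu^s_{j,t}}\Big(1-\frac{z}{x^s_{j,t}}\Big),\qquad \phi_j^\nu(z)=\frac{Q^\nu_{j-1}(q^{-1}z)\,Q^\nu_{j+1}(q^{-1}z)}{Q^\nu_j(z)\,Q^\nu_j(q^{-2}z)}.$$
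For the smallest pattern most factors cancel, leaving
$$\phi_j^{\nu^0}(z)=\prod_sq^{\lambda^s_{j+1}-\lambda^s_j}\,\frac{1-q^{2\lambda^s_j-j}z/a_s}{1-q^{2\lambda^s_{j+1}-j}z/a_s}.\tag{7}$$

A *move* $\nu\to\nu'$ with label $(j,x)$ is a pair of patterns in which $\nu'$ is obtained by adding $1$ to the entry of $\nu$ in row $j$ at position $x$. It multiplies $Q_j$ by $\gamma(z/x)$, so
$$\phi_i^{\nu'}(z)=g_{ij}(z/x)\,\phi_i^\nu(z).\tag{8}$$

**Lemma 4.** *The poles of $\phi_j^\nu$ are simple. They correspond bijectively, by their location $x$, to the moves with label $(j,x)$ that start or end at $\nu$.*

*Proof.* By (6), different $s$ contribute zeros and poles in different $q^{2\mathbb Z}$-orbits, so we may fix $s$. The exponents $\ell$ differ by even integers within a row, and by odd integers between adjacent rows. The pattern inequalities say that the exponents of adjacent rows interlace strictly. An entry of row $j$ can therefore pass between $\ell$ and $\ell+2$ exactly when neither adjacent row contains $\ell+1$. Equivalently, the numerator of $\phi_j^\nu$ is nonzero at $x=a_sq^{-\ell}$.

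The denominator vanishes at $x$ once for each of $\ell,\ell+2$ present in row $j$. This proves the claim if at most one is present. If both are present, interlacing puts $\ell+1$ in both adjacent rows, so there is neither a pole nor a move. ∎

### 4.2 The module

Write $\langle\phi\rangle_x$ for the value of $(1-z/x)\phi(z)$ at $z=x$. For a move $\alpha:\nu\to\nu'$ with label $(j,x)$, put
$$\rho(\alpha)=\langle\phi_j^\nu\rangle_x,\qquad c(\alpha)=\big\langle Q^\nu_{j-1}(q^{-1}z)/Q^\nu_j(z)\big\rangle_x.$$
Both are finite and nonzero by the proof of Lemma 4.

Let $W$ be the complex vector space with basis $v_\nu$, graded by $\beta_j=\sum_{s,t}(\nu^s_{j,t}-\lambda^s_t)$. Let $\Phi_j^\pm(z)$ act on $v_\nu$ by the expansions of $\phi_j^\nu$ at $0$ and $\infty$. Summing over moves with labels $(j,x)$, define
$$F_j(z)v_\nu=\sum_{\alpha:\nu\to\nu'}c(\alpha)\,\delta(z/x)\,v_{\nu'},\qquad E_j(z)v_{\nu'}=\sum_{\alpha:\nu\to\nu'}\frac{\rho(\alpha)}{c(\alpha)}\,\delta(z/x)\,v_\nu.$$

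**Proposition 5.** *$W$ is a current module with top weight (7).*

*Proof.* (C1) is clear, and (C2) is (8). We check the matrix entries of (C3).

*Diagonal entries.* These occur only for $i=j$. Since $g_{jj}(1)=-1$, a move $\alpha$ ending at $\nu$ has $\rho(\alpha)=-\langle\phi_j^\nu\rangle_x$. By Lemma 4, the diagonal entry at $v_\nu$ is
$$\sum_{\text{poles }x}\langle\phi_j^\nu\rangle_x\,\delta(z/x)\,\delta(w/x).$$
By partial fractions, this is $\delta(z/w)$ times the difference of the two expansions of $\phi_j^\nu(w)$.

*Off-diagonal entries.* An entry from $\nu_1$ to $\nu_2\ne\nu_1$ can be nonzero only if $\nu_2$ arises by lowering an entry of row $i$ and raising a different entry of row $j$. The minimum $\nu$ and maximum $\bar\nu$ of $\nu_1,\nu_2$ are patterns. So we have moves $\alpha_1:\nu\to\nu_1$ and $\alpha_1':\nu_2\to\bar\nu$ with label $(i,x_1)$, and moves $\alpha_2:\nu\to\nu_2$ and $\alpha_2':\nu_1\to\bar\nu$ with label $(j,x_2)$. The matrix entry is
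$$\delta(z/x_1)\,\delta(w/x_2)\Big(\frac{\rho(\alpha_1')}{c(\alpha_1')}\,c(\alpha_2')-\frac{\rho(\alpha_1)}{c(\alpha_1)}\,c(\alpha_2)\Big).$$
Put $y=x_1/x_2$. Let $\kappa_{ii}(y)=1/\gamma(y)$, $\kappa_{i,i-1}(y)=\gamma(q^{-1}y)$, and $\kappa_{ij}=1$ otherwise. The definitions give
$$\frac{\rho(\alpha_1')}{\rho(\alpha_1)}=g_{ij}(y),\qquad \frac{c(\alpha_1')}{c(\alpha_1)}=\kappa_{ij}(y),\qquad \frac{c(\alpha_2')}{c(\alpha_2)}=\kappa_{ji}(1/y).$$
So the entry vanishes provided $g_{ij}(y)\kappa_{ji}(1/y)=\kappa_{ij}(y)$. This is trivial for $|i-j|>1$. The other cases are the identities
$$g_{ii}(y)=\frac{\gamma(1/y)}{\gamma(y)},\qquad g_{i,i\pm1}(y)=\gamma(q^{-1}y)=\frac1{\gamma(q^{-1}/y)}.\qquad∎$$

### 4.3 End of the proof of Theorem A

Let $V$ be simple, with top weight as in Theorem A′. Dividing $E_j$ and $\Phi_j^\pm$ by $C_j$, we may assume $C_j=1$. List all the $b_{j,k}$ as $b_1,\dots,b_n$, where $b_s$ belongs to the index $j=d_s$. Regard the $b_s$ as variables. Every entry of $S_\beta$ is then a Laurent polynomial in them, with complex coefficients.

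Take $\lambda^s=(1^{d_s},0^{N-d_s})$ and $a_s=q^{-d_s}b_s$. Condition (6) holds on a dense subset of $(\mathbb C^\times)^n$. There $W$ has the required top weight by (7), and $\dim W_\beta$ does not depend on the $b_s$.

By (3), all minors of $S_\beta$ of size greater than $\dim W_\beta$ vanish on this dense set. They therefore vanish identically, and in particular at the given $b_s\in\Bbbk^\times$. Hence
$$\dim V=\sum_\beta\operatorname{rank}S_\beta\le\dim W<\infty.$$
This proves Theorem A′ and Theorem A. ∎

## 5. The Gelfand–Tsetlin basis

The second main theorem of [KM] follows from the same module. Keep the data of §4.1, and suppose $L$ has highest weight
$$\lambda_l(z)=\prod_sq^{-\lambda_l^s}\,\Theta(q^{2\lambda_l^s}z/a_s).$$
Up to a factor common to all $l$, this is the highest weight of [KM, §5]. Condition (6) is their genericity hypothesis, with the evaluation parameters made explicit. Define
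$$\mathsf A_j(z)=\prod_{t>j}k_t(q^{j+2-2t}z),\qquad \mathsf B_j(z)=\operatorname{CT}_w\Big(f_j(w)\frac{\Theta(\Pi_jz/w)}{\Theta(\Pi_j)\,\Theta(z/w)}\Big)\mathsf A_j(z).$$
Here $\operatorname{CT}_w$ is the constant term in $w$, and $\Pi_j$ is the dynamical variable $q^{2(P+h)_{\alpha_j}-2}$. Up to nonzero constants, these are the operators $A_{j+1}(q^{-j}z)$ and $B_{j+1}(q^{-j}z)$ of [KM, §§2.6–2.7], written in currents.

Every pattern $\nu$ is reached from $\nu^0$ by a chain of moves. For example, raise the entries to their final values in order of increasing $t$ and, for fixed $t$, decreasing $j$. This is the order used in [KM]. Choose any one chain for each $\nu$, with labels $(j_1,x_1),\dots,(j_k,x_k)$, and put
$$\xi_\nu=\mathsf B_{j_k}(x_k)\cdots\mathsf B_{j_1}(x_1)\,\zeta.$$

**Theorem B** (Konno–Motegi [KM, §5]). *The $\xi_\nu$ form a basis of $L[1/p]$, and for $0\le j<N$,*
$$\mathsf A_j(z)\,\xi_\nu=\prod_{s,t}q^{-\nu^s_{j,t}}\,\Theta(z/x^s_{j,t})\;\xi_\nu.\tag{9}$$

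*Proof.* We first show that $W$ is simple. By Lagrange interpolation, the operator multiplying $\delta(z/x)$ in $F_j(z)$ is a finite combination of coefficients of $F_j(z)$. It performs the move $(j,x)$ where possible, with a nonzero factor, and kills the other basis vectors. The corresponding operator for $E_j$ undoes this move.

Following a chain forwards shows that $v_\nu$ lies in the span of the $Y\zeta$. Following it backwards gives a combination of words $X$ that is nonzero on $v_\nu$ and kills all other basis vectors of the same degree. So $W$ is simple.

By (1), the module $V$ of Lemma 2 has top weight (7). Hence $V\cong W\otimes\mathbb C((p))$, and the $v_\nu$ form a basis of $L[1/p]$. Since $f_j=F_jG_j^-$, and $G_j^-$ is diagonal and congruent to $1$ modulo $p$,
$$f_j(w)v_\nu=\sum_{\alpha:\nu\to\nu'}c'(\alpha)\,\delta(w/x)\,v_{\nu'},\qquad c'(\alpha)\in\mathcal O^\times.$$

By (U1), conjugation by $\mathsf A_i(z)$ multiplies $f_j(w)$ by $\gamma_p(z/w)^{\delta_{ij}}$. Formula (9) holds for $\zeta$, so it holds for every $v_\nu$ by induction along a chain.

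Thus the coefficient of $v_{\nu'}$ in $\mathsf B_j(z)v_\nu$ is the eigenvalue in (9) multiplied by
$$c'(\alpha)\,\frac{\Theta(\Pi z/x)}{\Theta(\Pi)\,\Theta(z/x)},$$
where $\Pi$ is the value of $\Pi_j$ on $v_\nu$. The denominator $\Theta(z/x)$ cancels against the eigenvalue.

Now evaluate $z$ at the position $x$ of one move starting at $\nu$. The term of every other move contains the factor $\Theta(1)=0$. The remaining coefficient lies in $\mathcal O^\times$, because positions in a row are distinct and $\Theta(y)\equiv1-y$ modulo $p$. So $\mathsf B_j(x)v_\nu\in\mathcal O^\times v_{\nu'}$. By induction $\xi_\nu\in\mathcal O^\times v_\nu$, which proves the theorem. ∎

## References

- **[CP]** V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991); *Quantum affine algebras and their representations*, CMS Conf. Proc. 16 (1995).
- **[FR]** E. Frenkel, N. Reshetikhin, *The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras*, Contemp. Math. 248 (1999).
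- **[GI]** M. Gradov, A. Ilin, *Finite-dimensional irreducible representations of Yangians*, arXiv:2610.39589.
- **[GKLO]** A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, *On a class of representations of the Yangian and moduli space of monopoles*, Comm. Math. Phys. 260 (2005).
- **[GT]** S. Gautam, V. Toledano Laredo, *Elliptic quantum groups and their finite-dimensional representations*, arXiv:1707.06469.
- **[JKOS]** M. Jimbo, H. Konno, S. Odake, J. Shiraishi, *Elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld currents and vertex operators*, arXiv:math/9802002.
- **[K1]** H. Konno, *Elliptic quantum group $U_{q,p}(\widehat{\mathfrak{sl}}_2)$, Hopf algebroid structure and elliptic hypergeometric series*, arXiv:0803.2292.
- **[K2]** H. Konno, *Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$*, arXiv:1603.04129.
- **[KM]** H. Konno, K. Motegi, *Gelfand–Tsetlin bases for elliptic quantum groups*, arXiv:2408.09712.
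- **[KW]** R. Kodera, K. Wada, *Some finite dimensional representations of shifted quantum affine algebras of type A*, arXiv:2609.11337.
- **[M]** A. Molev, *Yangians and Classical Lie Algebras*, American Mathematical Society, 2007.
- **[NT]** M. Nazarov, V. Tarasov, *Representations of Yangians with Gelfand–Zetlin bases*, J. Reine Angew. Math. 496 (1998).
- **[Y]** C. Young, *Quantum loop algebras and $\ell$-root operators*, arXiv:1206.6657.
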